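\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thm*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\seg}[1]{\langle #1\rangle}

\title{Twisted linear periods of unitary representations of GL(m,D), for D a p-adic division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a $p$-adic field $F$, let $E$ be a quadratic extension of $F$ embedded in $M(m,D)$, and let $H$ be its centraliser in $GL(m,D)$. For an arbitrary character $\chi$ of $E^\times$, we determine the irreducible unitary representations of $GL(m,D)$ which are $(H,\chi)$-distinguished, in terms of distinguished discrete series. When $\chi$ is trivial and $p$ is odd, this extends the criterion of Prasad and Takloo-Bighash to the whole unitary dual. In contrast with Galois and linear periods, the distinction of a Speh representation $u(\delta,k)$ can depend on the parity of $k$. We also prove multiplicity one and self-duality for all distinguished irreducible representations, for every $D$ and $\chi$.
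\end{abstract}

\section*{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, and $D$ a central division $F$-algebra of dimension $d^2$. If $md$ is even, then $E$ embeds in $M(m,D)$. A character $\chi$ of $E^\times$ then defines, through the reduced norm, a character of the centraliser $H$ of $E$ in $GL(m,D)$. We call a smooth representation $\pi$ of $GL(m,D)$ distinguished if $Hom_H(\pi,\chi)\neq 0$. The elements of this space are known as twisted linear periods. We write $\pi^*=\pi^\vee\otimes(\chi\circ Nrd)$.

Prasad and Takloo-Bighash \cite{PTB11} conjectured a criterion for the distinction of discrete series, in terms of Langlands parameters and root numbers. For $\chi=1$ and $p$ odd, it is a theorem of Xue, S\'echerre and Suzuki--Xue (\cite{X21}, \cite{S24}, \cite{SX24}). For $\chi=1$, Suzuki \cite{Su21} reduced the case of standard modules to that of discrete series. This does not tell whether a period descends to the Langlands quotient, and to our knowledge the problem has remained open for unitary representations, even for $D=F$ and $\chi=1$. The corresponding problem was solved by Matringe \cite{M14} for the Galois pair $(GL(n,E),GL(n,F))$, and by Yang \cite{Y22} for the linear pair $(GL(2n,F),GL(n,F)\times GL(n,F))$. Here we solve it for twisted linear periods, with no restriction on $D$, $\chi$ or $p$. For Speh representations the answer is the following (Theorem \ref{spehdist}).

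\begin{thm*}
Let $\delta=St(\rho,a)$ be a discrete series such that $\delta^*\simeq\delta$, and put $\delta_+=St(\rho,a+1)$. For $k$ odd, $u(\delta,k)$ is distinguished if and only if $\delta$ is distinguished. For $k$ even, $u(\delta,k)$ is distinguished if and only if $\delta_+$ is not distinguished.
\end{thm*}

Our starting point is the idea of \cite{M14}. The end of the complementary series attached to a self-dual Speh representation is distinguished, and has two constituents. One of them is ruled out by an operation which shortens Speh representations and preserves distinction. The other one is therefore distinguished, and it remains to cancel one of its two factors.

In \cite{M14} the shortening operation is the highest shifted derivative, which turns $u(\delta,k)$ into $u(\delta,k-1)$. It does not preserve twisted linear periods (see Corollary \ref{example}). We replace it by two operations, which lower either $k$ or $a$ by $2$, and which come from the classifications of Langlands and of Zelevinsky respectively. Comparing their effects on a product isolates the multiplicity of each factor modulo $2$. This leads to the main result (Theorem \ref{unitdist}).

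\begin{thm*}
Let $\pi$ be an irreducible unitary representation of $GL(m,D)$, written as a product of Speh representations and of complementary series (Theorem \ref{tadic}). Then $\pi$ is distinguished if and only if $\pi^*\simeq\pi$, and every Speh representation $u$ which satisfies $u^*\simeq u$ and has odd multiplicity in this product is distinguished.
\end{thm*}

The proof needs two general properties of a distinguished irreducible representation $\pi$: the space $Hom_H(\pi,\chi)$ is a line, and $\pi^*\simeq\pi$. For $\chi=1$ they are due to Guo \cite{G97} and to Broussous and Matringe \cite{BM21}. Lu \cite{L23} proved the first one for any $\chi$ in the quaternionic case. These proofs use invariant distributions. In Theorem \ref{multone} we obtain both properties in general by another method, which rests on the fact that certain infinitesimal deformations of $\rho\times\dots\times\rho$ are trivial.

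Our results reduce the distinction of unitary representations to that of $\rho$ and $St(\rho,2)$, for $\rho$ cuspidal. We do not prove the conjecture of \cite{PTB11} for these two representations in the cases where it is open.

\section{Preliminaries}

\subsection{Notations}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with uniformiser $\varpi$ and residue field of cardinality $q$. Let $E$, $D$, $d$ and $\chi$ be as above. We put $G_m=GL(m,D)$ and $\nu=|Nrd|_F$. When $md$ is even, $H_m$ is the centraliser of $E$ in $G_m$, which is well defined up to conjugacy. It is the unit group of a central simple $E$-algebra, and we still write $\chi$ for the composite of $\chi$ with the reduced norm of this algebra. Twisting by a real power of $\nu$, we may and do assume that $\chi$ is unitary. (This is automatic if some unitary representation is distinguished.)

Representations are smooth and complex. We write $\times$ for normalised parabolic induction, $\pi^n$ for the product of $n$ copies of $\pi$, and $r_{(m_1,\dots,m_t)}$ for the normalised Jacquet functors. The irreducible representation of the trivial group $G_0$ is called \emph{empty}. If $\pi'\otimes\pi''$ is an irreducible subquotient of some $r_{(m',m'')}(\pi)$, with $m',m''\geq0$, we say that $\pi'$ is a \emph{left piece} and $\pi''$ a \emph{right piece} of $\pi$. The support of an irreducible representation is its cuspidal support. We call $\pi$ \emph{self-dual} if $\pi^*\simeq\pi$. One has $(\pi_1\times\pi_2)^*\simeq\pi_1^*\times\pi_2^*$.

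For a representation $\pi$ of $G_m$, we denote by $T(\pi)$ the space of $H_m$-coinvariants of $\chi^{-1}\otimes\pi$, and by $\mu(\pi)$ its dimension. The dual of $T(\pi)$ is $Hom_{H_m}(\pi,\chi)$. We set $T(\pi)=0$ if $md$ is odd. Thus $\pi$ is distinguished when $\mu(\pi)\neq0$, and the empty representation is distinguished.

\subsection{Irreducible representations of GL(m,D)}\label{sectionirr}

We refer to \cite{T90}, \cite{MS13} and \cite{LM16} for the classification recalled here. For $\rho$ irreducible and cuspidal, there is a positive power $\nu_\rho$ of $\nu$ such that, for $\rho'$ cuspidal, $\rho\times\rho'$ is reducible exactly when $\rho'\simeq\nu_\rho^{\pm1}\rho$. We put $\rho_x=\nu_\rho^x\rho$. The sets $\{\rho_x,\ x\in x_0+\Z\}$ are called lines. An irreducible representation is, in a unique way up to order, a product of irreducible representations supported on distinct lines. A line which is stable under $*$ is of the form $\{\rho_x,\ x\in\Z\}$ or $\{\rho_x,\ x\in\frac12+\Z\}$, with $\rho$ self-dual, hence unitary.

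Fix a line of one of these two forms, with $\rho$ any cuspidal representation. A segment is a set $[x,y]=\{x,x+1,\dots,y\}$ of indices of the line, and a multisegment is a finite formal sum of segments. We say that $[x,y]$ precedes $[x',y']$ if $x<x'\leq y+1$ and $y<y'$. We put $[x,y]^*=[-y,-x]$, and extend this additively.

We shall use the classifications of Langlands and of Zelevinsky together, so we give them a common notation. For a sign $\e$, let $\seg{x,y}_\e$ be the unique irreducible quotient of $\rho_{\e x}\times\rho_{\e(x+1)}\times\dots\times\rho_{\e y}$. It is empty if $y=x-1$. The following facts hold for both signs.

\begin{itemize}
\item The nonzero modules $r_{(m',m'')}(\seg{x,y}_\e)$ are the $\seg{c,y}_\e\otimes\seg{x,c-1}_\e$, for $x\leq c\leq y+1$. The powers of $\seg{x,y}_\e$ are irreducible.
\item Let $\m=\D_1+\dots+\D_t$, numbered in any way such that $\D_i$ does not precede $\D_j$ for $i<j$. Then $\seg{\D_1}_\e\times\dots\times\seg{\D_t}_\e$ has a unique irreducible quotient $L_\e(\m)$, which embeds in the product taken in the reverse order.
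\item The map $L_\e$ is a bijection from multisegments to irreducible representations supported on the line. If $L_\e(\m)\times L_\e(\n)$ is irreducible, it is $L_\e(\m+\n)$. If $\rho$ is self-dual, then $L_\e(\m)^*\simeq L_\e(\m^*)$.
\end{itemize}

The discrete series are the representations $St(\rho,a)=\seg{\frac{1-a}{2},\frac{a-1}{2}}_+$, for $\rho$ unitary. We also need the following facts on intertwining operators (\cite{Si80}, \cite{W03}).

\begin{prop}\label{rankone}
On the real axis, the standard operator $\rho_t\times\rho\to\rho\times\rho_t$ is holomorphic, except for a simple pole at $t=0$. Its composite with the standard operator in the opposite direction is a scalar function $j(t)$. The only real pole of $j$ is a double pole at $0$, and its only real zeros are simple zeros at $\pm1$.
\end{prop}

\subsection{Unitary representations of GL(m,D)}

\begin{df}
Let $\rho$ be unitary and cuspidal, and $a,k\geq1$. Put $b=(a+k-2)/2$, $y_i=b+1-i$, $x_i=y_i-a+1$, and $\s(a,k)=\sum_{i=1}^k[x_i,y_i]$. The Speh representation $u(St(\rho,a),k)$ is $L_+(\s(a,k))$. We denote it by $u(a,k)$ when $\rho$ is fixed, and we agree that $u(a,k)$ is empty if $a\leq0$ or $k\leq0$.
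\end{df}

The extreme indices of $\s(a,k)$ are $y_1=b$ and $x_k=-b$, and $\s(a,k)^*=\s(a,k)$. The representation $u(a,k)$ is self-dual if and only if $\rho$ is. The next theorem was conjectured in \cite{T90}, and its proof was completed in \cite{S09} (see also \cite{BHLS10}).

\begin{thm}\label{tadic}
Any product of Speh representations $u$, and of complementary series $\nu_\rho^\alpha u\times\nu_\rho^{-\alpha}u$ with $0<\alpha<1/2$, is irreducible and unitary. Every irreducible unitary representation of $G_m$ is such a product, and its factors are unique up to order.
\end{thm}

We use three more properties of Speh representations. For the first two, see \cite{B14} and \cite{LM16}. The third one is the formula of \cite{KL12}. It is a formal consequence of the geometric lemma and of Tadi\'c's determinantal formula, which is proved for any $D$ in \cite{B14}.

\begin{prop}\label{spehfacts}
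Let $a,k\geq1$.
\begin{itemize}
\item[a)] One has $u(a,k)\simeq L_-(\s(k,a))$.
\item[b)] The representation $\nu_\rho^{1/2}u(a,k)\times\nu_\rho^{-1/2}u(a,k)$ has length two, with constituents $u(a-1,k)\times u(a+1,k)$ and $u(a,k-1)\times u(a,k+1)$.
\item[c)] The irreducible subquotients of the modules $r_{(m',m'')}(u(a,k))$ are the representations
$L_+(\sum_i[c_i,y_i])\otimes L_+(\sum_i[x_i,c_i-1])$, where $c_1>\dots>c_k$ and $x_i\leq c_i\leq y_i+1$.
\end{itemize}
\end{prop}

\subsection{Distinction and parabolic induction}

Let $m=m_1+\dots+m_t$, with $md$ even. The orbits of $H_m$ on the corresponding flag variety are indexed by the symmetric matrices $s=(m_{ij})$ of nonnegative integers, with row sums $m_1,\dots,m_t$, such that every $m_{ii}d$ is even. Such a matrix is the relative position of a flag and of its translate by a nonzero element of $E$ of trace zero.

Let $r_s$ be the Jacquet functor from $\prod_iG_{m_i}$ to $\prod_{i,j}G_{m_{ij}}$ which is $r_{(m_{i1},\dots,m_{it})}$ on the $i$-th factor. We put
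$$M_s=\prod_iH_{m_{ii}}\times\prod_{i<j}G_{m_{ij}},$$
where $G_{m_{ij}}$ is embedded diagonally in $G_{m_{ij}}\times G_{m_{ji}}$. Let $\chi_s$ be the character of $M_s$ equal to $\chi$ on each $H_{m_{ii}}$, and to $\chi\circ Nrd$ on each $G_{m_{ij}}$. We denote by $\Ho_i$ the smooth homology, that is, the derived functors of coinvariants. Central elements of a group act trivially on its homology.

\begin{prop}\label{mackey}
Let $\sigma$ be a representation of $\prod_iG_{m_i}$. The representation of $G_m$ parabolically induced from $\sigma$ has a finite filtration by $H_m$-submodules, with one subquotient $I_s(\sigma)$ for each $s$, and
$$\Ho_i(H_m,\chi^{-1}\otimes I_s(\sigma))\simeq\Ho_i(M_s,\chi_s^{-1}\otimes r_s(\sigma)).$$
All this is functorial in $\sigma$. The diagonal matrix, if it is allowed, gives a quotient. For $t=2$ and $m_1=m_2$, the antidiagonal matrix gives a submodule.
\end{prop}

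This is the geometric lemma of \cite{O17}. The orbits and their stabilisers are computed in \cite{C19} and \cite{BM21}, where the cancellation of the modulus characters is also checked (see also \cite{Su21}). The references state the case $i=0$. The same description of the stabilisers gives the general case, by Shapiro's lemma and the exactness of coinvariants under unipotent groups.

We denote by $T_s$ the right hand side for $i=0$, and we say that $s$ \emph{contributes} if $T_s\neq0$. We shall constantly use the following consequences, often without reference.

\begin{cor}\label{pieces}
Let $\pi_1,\dots,\pi_t$ be of finite length.
\begin{itemize}
\item[a)] The space $T(\pi_1\times\dots\times\pi_t)$ has dimension at most $\sum_s\dim T_s$, and it surjects onto $\bigotimes_iT(\pi_i)$. In particular, a product of distinguished representations is distinguished.
\item[b)] If $s$ contributes, there are irreducible subquotients $\pi_{i1}\otimes\dots\otimes\pi_{it}$ of $r_{(m_{i1},\dots,m_{it})}(\pi_i)$, such that $\pi_{ii}$ is distinguished for all $i$, and $\pi_{ji}\simeq\pi_{ij}^*$ for $i\neq j$.
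\item[c)] If $t=3$, if $\pi_1$ and $\pi_3$ are irreducible, and if $s$ is antidiagonal, then $T_s$ is $T(\pi_2)$ when $\pi_3\simeq\pi_1^*$, and zero otherwise.
\end{itemize}
\end{cor}

For $\chi=1$, the next lemma follows from the construction of Blanc and Delorme \cite{BD08}. We give an algebraic proof, which is valid for any $\chi$.

\begin{LM}\label{family}
Let $\tau$ be irreducible. There are $(H,\chi)$-equivariant linear forms $\Lambda_t$ on $\nu^t\tau\times\nu^{-t}\tau^*$, which are polynomial in $q^{\pm t}$ on flat sections, and nonzero for every $t\in\C$. Outside finitely many values of $q^{-t}$, every equivariant form is a multiple of $\Lambda_t$. In particular $\tau\times\tau^*$ is distinguished.
\end{LM}
\begin{proof}
We regard $X=q^{-t}$ as an indeterminate, so that the family is a representation $I$ over $B=\C[X^{\pm1}]$. The antidiagonal matrix gives a submodule $I^o$, with $T(I^o)=B$.

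For any other $s$, one has $m_{11}>0$. The central element $\varpi$ of $H_{m_{11}}$ then acts by $X^{m_{11}d}$ times an automorphism of the finite length module $r_s(\tau\otimes\tau^*)$. This automorphism is killed by a nonzero polynomial, and $\varpi$ acts trivially on homology. Hence a nonzero element $P$ of $B$ kills the homology of $\chi^{-1}\otimes I/I^o$.

By the long exact sequence, $B\to T(I)$ is injective, and its cokernel is killed by $P$. This gives the uniqueness outside the zeros of $P$. The quotient of $T(I)$ by its torsion lies between $B$ and $P^{-1}B$, so it is free of rank one. We obtain an equivariant $B$-linear surjection $I\to B$, and we take for $\Lambda_t$ its specialisations.
\end{proof}

\section{Distinguished unitary representations}

We begin with multiplicity one and self-duality, and first of all with the cuspidal case.

\subsection{Powers of a cuspidal representation}

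Let $\rho$ be cuspidal and $n\geq1$. Let $R$ be the quotient of $\C[[z_1,\dots,z_n]]$ by the ideal $J$ generated by the symmetric series without constant term. It has dimension $n!$. We consider the representation $I_R=\nu^{z_1}\rho\times\dots\times\nu^{z_n}\rho$, with coefficients in $R$. The following lemma is a form of a well-known property of affine Hecke algebras of type $A$.

\begin{LM}\label{trivialdef}
As a complex representation, $I_R$ is the direct sum of $n!$ copies of $\rho^n$.
\end{LM}
\begin{proof}
Let $M$ be the Levi subgroup on which $\sigma=\rho\otimes\dots\otimes\rho$ is defined. By the description of cuspidal components in \cite{B84}, the functor $N\mapsto\sigma\otimes N$, where $M$ acts on $N$ through $\nu^{z_1}\otimes\dots\otimes\nu^{z_n}$, is an equivalence from finite length $\C[[z_1,\dots,z_n]]$-modules to finite length representations of $M$ with all constituents isomorphic to $\sigma$.

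By the geometric lemma, the Jacquet module of $\rho^n$ corresponds to a module $N$ of dimension $n!$. As $\rho^n$ is irreducible, Frobenius reciprocity gives $\dim Hom_M(\sigma\otimes N,\sigma)=1$, so $N$ is cyclic.

The Bernstein centre acts on $\rho^n$ by scalars. It acts on $N$ through the symmetric Laurent polynomials in the $q^{-fz_i}$, where $f$ is the number of unramified characters fixing $\rho$. Hence $J$ kills $N$, and $N\simeq R$ by comparing dimensions. By Frobenius reciprocity again, $Hom(\rho^n,I_R)=Hom_R(R,R)$ has dimension $n!$, which is the length of $I_R$.
\end{proof}

\begin{prop}\label{cusp}
One has $\mu(\rho^n)\leq1$ for all $n\geq1$. If $\rho$ is distinguished, it is self-dual.
\end{prop}
\begin{proof}
Put $e=1$ if $\rho$ is self-dual, and $e=0$ otherwise. We apply Proposition \ref{mackey} to $I_R$. By cuspidality, a contributing matrix is monomial, so it corresponds to an involution $w$ of $\{1,\dots,n\}$. The action of the centre of $M_s$ shows that $T_s$ is killed by all the $z_i+z_{w(i)}$. If $w$ is a product of $r$ disjoint transpositions, we get
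\begin{equation}\label{terms}
T_s\simeq T(\rho)^{\otimes(n-2r)}\otimes(\C^e)^{\otimes r}\otimes R_w,\qquad R_w=R/(z_i+z_{w(i)},\ 1\leq i\leq n).
\end{equation}
The ring $R_w$ is the quotient of $\C[[v_1,\dots,v_r]]$ by the elementary symmetric functions of $v_1^2,\dots,v_r^2$. Its dimension is $2^rr!$.

Take first $n=2$, so that $R=\C[z]/(z^2)$ with $z=z_1=-z_2$. We have an exact sequence of $R$-modules
$$R^e\longrightarrow T(I_R)\longrightarrow T(\rho)\otimes T(\rho)\longrightarrow0,$$
whose last term is killed by $z$. Thus $zT(I_R)$ lies in the image of $R^e$. It is killed by $z$, so its dimension is at most $e$. On the other hand, $z$ is a nonzero nilpotent endomorphism of $I_R\simeq\rho^2\oplus\rho^2$. Therefore $I_R\simeq\rho^2\otimes R$ over $R$, and $zT(I_R)\simeq T(\rho^2)$. This gives
$$\mu(\rho)^2\leq\mu(\rho^2)\leq e.$$
The second assertion follows, as well as $\mu(\rho)\leq1$.

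For general $n$, the number of involutions with $r$ transpositions is $n!/(2^rr!(n-2r)!)$. Lemma \ref{trivialdef} and Formula (\ref{terms}) give
$$n!\,\mu(\rho^n)=\mu(I_R)\leq n!\sum_{0\leq r\leq n/2}\frac{1}{(n-2r)!}\leq n!\cosh(1)<2\,n!,$$
hence $\mu(\rho^n)\leq1$.
\end{proof}

\begin{cor}\label{support}
The support of a distinguished irreducible representation is stable under $*$.
\end{cor}
\begin{proof}
Write the representation as a quotient of a product of cuspidal ones, and apply Corollary \ref{pieces} b) and Proposition \ref{cusp}.
\end{proof}

\subsection{Removing extreme segments}

In this paragraph, except in Theorem \ref{multone}, we fix a self-dual $\rho$, one of the two lines attached to it, and a sign $\e$. We drop $\e$ from the notation, and we write $\rho_x$ for $\rho_{\e x}$. We say that $x$ occurs in a representation if $\rho_x$ belongs to its support.

\begin{LM}\label{sandwich}
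Let $b>0$, and let $\pi$ be an irreducible representation in which neither $b$ nor $-b$ occurs. Then $\mu(\rho_{-b}^n\times\pi\times\rho_b^n)\leq\mu(\pi)$.
\end{LM}
\begin{proof}
For a contributing matrix, $\pi_{11}$ and $\pi_{33}$ are empty by Corollary \ref{support}, and $\pi_{21}$ and $\pi_{23}$ are empty by the hypothesis on $\pi$. So the matrix is antidiagonal.
\end{proof}

\begin{LM}\label{centred}
Let $\delta=\seg{-b,b}$, with $b\geq0$. Then $\mu(\delta^n)\leq1$. If $\delta^n$ is distinguished and $n$ is odd, then $\delta$ is distinguished.
\end{LM}
\begin{proof}
For $b=0$, the inequality is Proposition \ref{cusp}. For $b>0$, put $\delta'=\seg{1-b,b-1}$. By the geometric lemma, $\rho_b^n\otimes\delta'^n\otimes\rho_{-b}^n$ is a constituent of a Jacquet module of $\delta^n$, and no other constituent has the same support in each factor. It is thus a direct summand, and $\delta^n$ embeds in $\rho_b^n\times\delta'^n\times\rho_{-b}^n$. Applying $*$, we see that $\delta^n$ is a quotient of $\rho_{-b}^n\times\delta'^n\times\rho_b^n$. Lemma \ref{sandwich} gives $\mu(\delta^n)\leq\mu(\delta'^n)$, and the inequality follows by induction.

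Now suppose that $\delta$ is not distinguished, and consider a contributing matrix for $\delta\times\delta^{n-1}$. By Corollary \ref{support}, the left piece $\pi_{11}$ of $\delta$ is empty or equal to $\delta$, so it is empty. Then $\pi_{21}\simeq\delta$. As $b$ occurs once in $\pi_{21}$, this left piece comes from a single factor of $\delta^{n-1}$. Hence $n\geq2$, and $\pi_{22}=\delta^{n-2}$ is distinguished. By induction, $n$ is even.
\end{proof}

The next proposition is our substitute for the highest derivative. The use of extreme segments to discard orbits comes from the study of standard modules in \cite{Gu15} and \cite{Su21}.

\begin{prop}\label{peel}
Let $\m\neq0$ be such that $L(\m)$ is distinguished. Let $b$ be the largest index in $\m$, and let $\D=[x,b]$ be the shortest segment of $\m+\m^*$ which ends at $b$. Let $\m'$ be obtained from $\m$ by deleting all the copies of $\D$ and $\D^*$. Then $\D$ and $\D^*$ have the same multiplicity $n$ in $\m$, and
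$$\mu(L(\m))\leq\mu(L(\m')).$$
In particular $L(\m')$ is distinguished. If $\D=\D^*$ and $n$ is odd, then $\seg{\D}$ is distinguished.
\end{prop}
\begin{proof}
By Corollary \ref{support}, the smallest index in $\m$ is $-b$. Let $n$ and $n'$ be the multiplicities of $\D$ and $\D^*$ in $\m$, and put $\delta=\seg{\D}$.

Suppose first that $x>-b$. The segment $\D$ precedes no segment of $\m$, and no segment of $\m$ precedes $\D^*$. So $L(\m)$ is a quotient of $\delta^n\times L(\m')\times(\delta^*)^{n'}$. Consider a contributing matrix for this product.

In a nonempty left piece of $\delta^n$, the index $b$ occurs and $-b$ does not. Hence $\pi_{11}$ is empty. In the same way, the right piece $\pi_{33}$ of $(\delta^*)^{n'}$ is empty.

It follows that $\pi_{12}$ is a left piece of $\delta^n$. If it were nonempty, $\pi_{21}$ would be a left piece of $L(\m')$, with indices in $[-b,-x]$, in which $-b$ occurs. By the geometric lemma, the support of a left piece of $L(\m')$ is a sum of upper parts of segments of $\m'$. So $\m'$ would contain a segment $[-b,y]$ with $y\leq-x$. By the choice of $\D$, this segment would be $\D^*$, which has been deleted. Thus $\pi_{12}$ is empty.

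Similarly, $\pi_{32}$ is a right piece of $(\delta^*)^{n'}$. If it were nonempty, $\pi_{23}$ would be a right piece of $L(\m')$, with indices in $[x,b]$, in which $b$ occurs. Then $\m'$ would contain a segment $[y,b]$ with $y\geq x$, which is again impossible. So the matrix is antidiagonal. This gives $n=n'$ and the inequality.

Suppose now that $x=-b$. Then neither $b$ nor $-b$ occurs in $L(\m')$, and $L(\m)$ is a quotient of $\delta^n\times L(\m')$. As $-b$ occurs in every nonempty right piece of $\delta^n$, only the diagonal matrix can contribute. Hence $\mu(L(\m))\leq\mu(\delta^n)\mu(L(\m'))$, and we conclude by Lemma \ref{centred}.
\end{proof}

An induction on the number of segments gives the following statement.

\begin{cor}\label{oneline}
If $L(\m)$ is distinguished, then $\mu(L(\m))=1$ and $\m^*=\m$. Moreover, $\seg{\D}$ is distinguished for each segment $\D=\D^*$ of odd multiplicity in $\m$.
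\end{cor}

\begin{thm}\label{multone}
Let $\pi$ be a distinguished irreducible representation of $G_m$. Then $\mu(\pi)=1$ and $\pi^*\simeq\pi$. Moreover, the factor of $\pi$ on any $*$-stable line is distinguished.
\end{thm}
\begin{proof}
Write $\pi=\pi_1\times\dots\times\pi_t$, where $\pi_i$ is supported on $\Li_i\cup\Li_i^*$ for some line $\Li_i$, and these unions are disjoint. Only the diagonal matrix can contribute, so $T(\pi)\simeq\bigotimes_iT(\pi_i)$. This proves the last assertion, and reduces the others to the case $t=1$.

If $\Li_1^*=\Li_1$, we apply Corollary \ref{oneline}. Otherwise $\pi=\tau\times\tau'$, with $\tau$ supported on $\Li_1$ and $\tau'$ on $\Li_1^*$. By Corollary \ref{support}, a contributing matrix has zero diagonal. Hence $\tau'\simeq\tau^*$ and $\mu(\pi)\leq1$. As $\pi$ is irreducible, its two factors commute, and $\pi$ is self-dual.
\end{proof}

\subsection{The four smallest Speh representations}

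In this paragraph and the next one, $\rho$ is a fixed self-dual cuspidal representation, and $\rho_x$ is $\nu_\rho^x\rho$ again. We first consider $u(a,k)$ for $a,k\leq2$.

\begin{LM}\label{st3}
The representation $\rho\times u(3,1)$ is distinguished if and only if $\rho$ is.
\end{LM}
\begin{proof}
The direct implication follows from Corollary \ref{oneline}. Suppose that $\rho$ is distinguished. It is enough to show that $u(3,1)$ is distinguished.

For the product $\rho_{-1}\times\rho\times\rho_1$, the antidiagonal matrix gives $T_s=T(\rho)$. For any other matrix all the homology vanishes, either by cuspidality, or because the centre of $M_s$ acts by a nontrivial character. So this product is distinguished.

This product is multiplicity free of length four. The kernel of its projection onto $u(3,1)$ is the sum of the two submodules of length two $\zeta\times\rho_1$ and $\rho_{-1}\times\zeta'$, where $\zeta\subset\rho_{-1}\times\rho$ and $\zeta'\subset\rho\times\rho_1$ are irreducible. The proper Jacquet modules of $\zeta$ and $\zeta'$ are $\rho_{-1}\otimes\rho$ and $\rho\otimes\rho_1$. As $\rho_1$ is not distinguished and $\rho_{-1}$ is not a right piece of $\zeta$, no matrix contributes for $\zeta\times\rho_1$. The same holds for $\rho_{-1}\times\zeta'$, since $\rho_1$ is not a left piece of $\zeta'$. So every equivariant form on the product factors through $u(3,1)$.
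\end{proof}

The next proof uses the functional equation of the forms $\Lambda_t$, in the spirit of \cite{M21} and \cite{SX24}. We do not need to compute its proportionality factor.

\begin{prop}\label{dichotomy}
Exactly one of $u(2,1)$ and $u(1,2)$ is distinguished. Exactly one of $u(1,1)$ and $u(2,2)$ is distinguished.
\end{prop}
\begin{proof}
Let $a\in\{1,2\}$, and put
$$I(t)=\nu_\rho^tu(a,1)\times\nu_\rho^{-t}u(a,1),\qquad\kappa=u(a-1,1)\times u(a+1,1),\qquad u=u(a,2).$$
The representation $I(1/2)$ has submodule $\kappa$ and quotient $u$, and $I(-1/2)$ has submodule $u$ and quotient $\kappa$. By Lemma \ref{st3}, we have to show that exactly one of $\kappa$ and $u$ is distinguished. Let $\Lambda_t$ be the form on $I(t)$ given by Lemma \ref{family}, after rescaling $t$. As $\Lambda_{1/2}\neq0$, at least one of them is distinguished.

We claim that $\mu(I(\pm1/2))=1$. For $I(1/2)$, and for $I(-1/2)$ when $a=1$, the first factor has no nonempty self-dual left piece, so only the antidiagonal matrix contributes. When $a=2$, the representation $I(-1/2)$ is a quotient of $\rho_{-1}\times\rho^2\times\rho_1$, and we apply Lemma \ref{sandwich} and Proposition \ref{cusp}.

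Let $A(t):I(t)\to I(-t)$ be the standard operator. It is holomorphic at $t=1/2$, where its kernel is $\kappa$ and its image is $u$. We define $A'(t):I(-t)\to I(t)$ as follows.
\begin{itemize}
\item If $a=1$, then $A(-t)A(t)=j(2t)$, and we put $A'(t)=A(-t)$.
\item If $a=2$, then $A(t)$ is the restriction of a product of four operators as in Proposition \ref{rankone}, with parameters $2t-1$, $2t$, $2t$ and $2t+1$. Hence $A(-t)$ has at most a simple pole at $t=1/2$. Up to a nonzero constant, $A(-t)A(t)$ is $j(2t-1)j(2t)^2j(2t+1)$, which is holomorphic and nonzero at $1/2$. We put $A'(t)=(t-1/2)A(-t)$.
\end{itemize}
In both cases $A'$ is holomorphic at $1/2$, and $A'A$ and $AA'$ are equal to a scalar function with a simple zero at $1/2$. In particular, the image of $A'(1/2)$ lies in $\kappa$.

By generic uniqueness, there are meromorphic functions $\alpha$ and $\alpha'$ such that
$$\Lambda_{-t}\circ A(t)=\alpha(t)\Lambda_t,\qquad\Lambda_t\circ A'(t)=\alpha'(t)\Lambda_{-t}.$$
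They are holomorphic at $1/2$, because $\Lambda_{\pm1/2}\neq0$, and $\alpha\alpha'$ has a simple zero there. If $u$ is distinguished, the claim shows that $\Lambda_{1/2}$ vanishes on $\kappa$, so $\alpha'(1/2)=0$. If $\kappa$ is distinguished, it shows that $\Lambda_{-1/2}$ vanishes on $u$, so $\alpha(1/2)=0$. These two equalities cannot both hold.
\end{proof}

\subsection{Speh representations}

\begin{df}
Let $a,k\geq1$, and let $\bar a,\bar k\in\{1,2\}$ be congruent to $a,k$ modulo $2$. The pair $(a,k)$ is good if $u(\bar a,\bar k)$ is distinguished, and bad otherwise.
\end{df}

According to Proposition \ref{dichotomy}, changing the parities of both $a$ and $k$ exchanges good and bad pairs. We are going to show that bad factors have even multiplicity in a distinguished product. One case has to be treated separately.

\begin{LM}\label{twotwo}
Suppose that $u=u(2,2)$ is not distinguished. If $u^n\times\rho^c$ is distinguished, with $n,c\geq0$, then $n$ is even.
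\end{LM}
\begin{proof}
We have $u=L_+([0,1]+[-1,0])$. By Proposition \ref{spehfacts} c), its nonempty proper left pieces have multisegments
$$[0,0],\qquad[-1,0],\qquad[1,1]+[0,0],\qquad[1,1]+[-1,0],$$
and its only cuspidal right piece is $\rho$.

Let $n\geq1$, and consider a contributing matrix for $u\times(u^{n-1}\times\rho^c)$. The piece $\pi_{11}$ is self-dual by Theorem \ref{multone}, and different from $u$, so it is empty or equal to $\rho$. Hence $\rho_1$ and $\rho_{-1}$ appear once in the support of $\pi_{12}$, and in that of $\pi_{21}$. It follows that $n\geq2$, and that $\rho_1$ appears $n-2$ times in the support of $\pi_{22}$.

Write $\pi_{22}=L_+(\n)$. As it is distinguished, $\n^*=\n$. By the geometric lemma and the transitivity of Jacquet functors, its only possible cuspidal right piece is $\rho$. Suppose that $\n$ contains a segment $\D$ equal to $[1,1]$ or to $[-1,1]$. As $\D$ precedes no segment of $\n$, the representation $\pi_{22}$ embeds in a product whose last factor is $\seg{\D}_+$. Then $\rho_1$ or $\rho_{-1}$ is a right piece of $\pi_{22}$, which is absurd.

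Therefore $\n=(n-2)([0,1]+[-1,0])+c'[0,0]$ for some $c'$. So $\pi_{22}=u^{n-2}\times\rho^{c'}$ is distinguished, and we conclude by induction.
\end{proof}

\begin{prop}\label{parity}
Let $\pi=\prod_{a,k}u(a,k)^{n(a,k)}$ be a finite product, in which all the sums $a+k$ have the same parity. If $\pi$ is distinguished, then $n(a,k)$ is even for every bad pair $(a,k)$.
\end{prop}
\begin{proof}
By Theorem \ref{tadic} and Proposition \ref{spehfacts} a), such a product is irreducible, and
$$\pi=L_+\Big(\sum n(a,k)\s(a,k)\Big)=L_-\Big(\sum n(a,k)\s(k,a)\Big).$$
We argue by induction on the largest value $N$ of $a+k$ among the factors, the case of the empty product being trivial. We call top factors those for which $a+k=N$.

In both multisegments the largest index is $b=(N-2)/2$, and each top factor $u(a,k)$ provides one segment which ends at $b$. This segment has length $a$ in the first multisegment, and length $k$ in the second. So Proposition \ref{peel}, applied with $\e=+$ and with $\e=-$, shows that the following two operations preserve distinction.
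\begin{itemize}
\item[$(+)$] Replace all the copies of the top factor $u(a,k)$ with smallest $a$ by $u(a,k-2)$.
\item[$(-)$] Replace all the copies of the top factor $u(a,k)$ with smallest $k$ by $u(a-2,k)$.
\end{itemize}
For $0\leq c\leq N-1$, let $\pi[c]$ be obtained from $\pi$ by replacing each top factor $u(a,k)$ by $u(a,k-2)$ if $a\leq c$, and by $u(a-2,k)$ if $a>c$. It is reached by a sequence of the above operations, so it is distinguished. By the induction hypothesis, its bad factors have even multiplicity.

Let $(a,k)$ be a bad pair with $a+k=N$. We show that $n(a,k)$ is even. The products $\pi[a]$ and $\pi[a-1]$ differ only in the treatment of $u(a,k)$. If $k\geq3$, the multiplicities of the bad factor $u(a,k-2)$ in these two products differ by $n(a,k)$, which is therefore even. If $a\geq3$, we argue in the same way with $u(a-2,k)$.

Four pairs remain. For $(1,1)$ and $(2,1)$, we have $N\leq3$, and $n(a,k)$ is the multiplicity of $[-b,b]$ in the first multisegment. As $\seg{-b,b}_+=u(a,k)$ is not distinguished, Corollary \ref{oneline} applies. For $(1,2)$, we use the second multisegment. For $(2,2)$, we have $N=4$. We apply $(+)$ if $u(1,3)$ is a factor, and $(-)$ if $u(3,1)$ is a factor. We obtain a distinguished product of $u(2,2)^{n(2,2)}$ with a power of $\rho$, and Lemma \ref{twotwo} applies.

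Finally, let $(a,k)$ be bad with $a+k<N$. The multiplicity of $u(a,k)$ in $\pi[0]$ is $n(a,k)+n(a+2,k)$ if $a+k=N-2$, and $n(a,k)$ otherwise. In the first case, we have just seen that $n(a+2,k)$ is even. So $n(a,k)$ is even in both cases.
\end{proof}

The following cancellation lemma plays the part which restriction to the mirabolic subgroup plays in \cite{M14}.

\begin{LM}\label{cancel}
Let $a,k\geq1$ and $b=(a+k-2)/2$. Let $\tau$ be an irreducible representation whose support does not contain $\rho_{-b}$. If $u(a,k)\times\tau$ is distinguished, then so is $u(a,k)$.
\end{LM}
\begin{proof}
Consider a contributing matrix, and write $\pi_{11}=L_+(\sum_i[c_i,y_i])$ as in Proposition \ref{spehfacts} c). As $\pi_{12}^*$ is a left piece of $\tau$, the support of $\pi_{12}$ does not contain $\rho_b$. So $c_1\leq y_1=b$. Then $c_i\leq c_1+1-i\leq y_i$ for all $i$, and none of the $k$ segments $[c_i,y_i]$ is empty. By Theorem \ref{multone}, $\pi_{11}$ is self-dual, which forces $c_i=-y_{k+1-i}=x_i$. Hence the distinguished representation $\pi_{11}$ is $u(a,k)$.
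\end{proof}

We can now use the ends of complementary series as in \cite{M14}.

\begin{thm}\label{spehdist}
The representation $u(a,k)$ is distinguished if and only if $(a,k)$ is good. In particular, for $k$ odd, it is distinguished if and only if $St(\rho,a)$ is. For $k$ even, it is distinguished if and only if $St(\rho,a+1)$ is not.
\end{thm}
\begin{proof}
If $u(a,k)$ is distinguished, the pair $(a,k)$ is good by Proposition \ref{parity}.

For the converse, take any $a,k\geq1$. By Lemma \ref{family}, the representation $\nu_\rho^{1/2}u(a,k)\times\nu_\rho^{-1/2}u(a,k)$ is distinguished. So at least one of its constituents
$$u(a+1,k)\times u(a-1,k)\qquad\text{and}\qquad u(a,k+1)\times u(a,k-1)$$
is distinguished. If $(a,k+1)$ is good, then $(a+1,k)$ is bad, and Proposition \ref{parity} rules out the first constituent. The second one is then distinguished, and so is $u(a,k+1)$ by Lemma \ref{cancel}. In the same way, if $(a+1,k)$ is good, then $u(a+1,k)$ is distinguished. This covers all the good pairs except $(1,1)$, for which there is nothing to prove.

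Finally, for $k$ odd, $(a,k)$ is good if and only if $(a,1)$ is good. For $k$ even, it is good if and only if $(a+1,1)$ is bad.
\end{proof}

For Galois and linear periods, the answers of \cite{M14} and \cite{Y22} do not depend on $k$ (leaving characters aside in the linear case). The next corollary shows that here the parity of $k$ matters. It also shows that a twisted linear period does not force a linear period, although it does for discrete series \cite{X21}.

\begin{cor}\label{example}
Let $D=F$ and $\chi=1$. There is a self-dual cuspidal representation $\rho$ of $GL(2,F)$ such that $u(St(\rho,a),k)$ is distinguished exactly when $k$ is even. The unitary representation $u(St(\rho,2),2)$ of $GL(8,F)$ then has a nonzero linear form invariant under $GL(4,E)$, but none invariant under $GL(4,F)\times GL(4,F)$.
\end{cor}
\begin{proof}
Let $Q$ be the quaternion division algebra over $F$. The space of smooth functions on $E^\times\backslash Q^\times$ is infinite dimensional, so it contains an irreducible representation of dimension greater than one. Its Jacquet--Langlands transfer $\rho$ is cuspidal, with trivial central character. It is not distinguished, by Waldspurger's dichotomy \cite{W85}.

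The parameter of $St(\rho,2)$ is irreducible and orthogonal. A discrete series of $GL(4,F)$ which has a twisted linear period \cite{X21}, or a linear period \cite{M14b}, has a symplectic parameter. So $St(\rho,2)$ has neither. Thus $(1,1)$ and $(2,1)$ are bad, which gives the first assertion. By \cite{Y22}, a Speh representation built on a discrete series of $GL(4,F)$ has a linear period only if this discrete series has one. This gives the second assertion.
\end{proof}

\subsection{Arbitrary unitary representations}

\begin{thm}\label{unitdist}
Let $\pi$ be an irreducible unitary representation of $G_m$, written as in Theorem \ref{tadic}. Then $\pi$ is distinguished if and only if it is self-dual, and each of its self-dual Speh factors of odd multiplicity is distinguished. In this case $Hom_{H_m}(\pi,\chi)$ has dimension one.
\end{thm}
\begin{proof}
Suppose that $\pi$ is distinguished. By Theorem \ref{multone}, it is self-dual, $\mu(\pi)=1$, and its factor on each $*$-stable line is distinguished. Complementary series, and Speh representations which are not self-dual, are supported on lines which are not $*$-stable. So the factor of $\pi$ on a $*$-stable line is the product of its Speh factors $u(St(\rho,a),k)$, for one self-dual $\rho$ and one parity of $a+k$. By Proposition \ref{parity}, those of odd multiplicity correspond to good pairs. They are distinguished by Theorem \ref{spehdist}.

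Conversely, suppose that the conditions hold. By the uniqueness in Theorem \ref{tadic}, the operation $*$ permutes the factors of $\pi$. We split each complementary series into its two halves, and we recall that the factors of an irreducible product can be put in any order. Then $\pi$ is a product of distinguished Speh representations, and of representations $\tau\times\tau^*$, with $\tau=\nu_\rho^\alpha u$ for a Speh representation $u$ and $0\leq\alpha<1/2$. The latter are distinguished by Lemma \ref{family}. So $\pi$ is distinguished by Corollary \ref{pieces} a).
\end{proof}

We end with the form taken by this result when the conjecture of \cite{PTB11} is available. Let $\eta$ be the quadratic character of $F^\times$ attached to $E$. We say that a discrete series of $G_l$ \emph{satisfies $(P)$} if the Langlands parameter $\phi$ of its Jacquet--Langlands transfer is symplectic, and
$$\epsilon(1/2,\phi)\,\epsilon(1/2,\phi\otimes\eta)=(-1)^l\,\eta(-1)^{ld/2}.$$
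For $\chi=1$ and $p$ odd, a discrete series is distinguished if and only if it satisfies $(P)$, by \cite{X21}, \cite{S24} and \cite{SX24}. Theorems \ref{spehdist} and \ref{unitdist} then give a criterion in terms of parameters only.

\begin{cor}
Suppose that $\chi=1$ and that $p$ is odd. An irreducible unitary representation $\pi$ of $G_m$ is distinguished if and only if $\pi^\vee\simeq\pi$, and the following holds for each self-dual Speh factor $u(St(\rho,a),k)$ of odd multiplicity: either $k$ is odd and $St(\rho,a)$ satisfies $(P)$, or $k$ is even and $St(\rho,a+1)$ does not satisfy $(P)$.
\end{cor}

\end{document}
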